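\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Operator Khintchine Inequalities\\beyond the $Z_2$ Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

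\begin{abstract}
Chuah, Liu and Mei proved that a set of characters whose $p=1$ operator
Khintchine constant is close to $\sqrt2$ has the $Z_2$ property, and
hence satisfies the operator inequality up to $p=4$. We show that
finiteness of the constant does not imply the inequality at any fixed
exponent above $2$. For every $q>2$ there are $p>2$ and a completely
bounded $\Lambda(p)$ set of integers which is not even a scalar
$\Lambda(q)$ set. In particular, infinitely many of the classes
$\Lambda(p)_{\mathrm{cb}}$, $2<p<4$, are distinct. For every $\eps>0$
and arbitrarily large $N$, we find $N^{1-\eps}$ of the first $N$ Walsh
functions which satisfy the operator Khintchine inequality with a
constant independent of $N$ and of the matrix size. Both results follow
from an analytic Zarankiewicz theorem for point--hyperplane incidence
graphs over function fields with many rational places.
\end{abstract}

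\section*{Introduction}
Let $\Gamma$ be a discrete abelian group, and let $\lambda_x$ be the
character of $\widehat\Gamma$ given by $x\in\Gamma$. For $p>2$, a set
$E\subset\Gamma$ is a $\Lambda(p)$ set if the Khintchine inequality
\[
 \Big\|\sum_{x\in E}c_x\lambda_x\Big\|_p
 \leq\beta_p(E)\Big(\sum_{x\in E}|c_x|^2\Big)^{1/2}
\]
holds with a finite optimal constant $\beta_p(E)$. If $|\Gamma|=N$,
taking $c_x=1$ gives $|E|\leq\beta_p(E)^2N^{2/p}$. The order $N^{2/p}$
was attained by Rudin~\cite{Rudin} for even $p$, and by
Bourgain~\cite{Bourgain} for all $p>2$. This showed that the classes
$\Lambda(p)$, $p>2$, are all different.

For matrices $C_x\in M_d(\C)$, the $\ell_2$ norm is replaced by
\[
 \|(C_x)\|_{S_p(\ell_2)}=\max\Big\{
 \Big\|\Big(\sum C_x^*C_x\Big)^{1/2}\Big\|_p,\
 \Big\|\Big(\sum C_xC_x^*\Big)^{1/2}\Big\|_p\Big\}
\]
when $p\geq2$, and by the sum of the column and row norms when $p<2$.
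We say that $E$ satisfies $(OK_p)$ if
\begin{equation}\tag{OKp}
 B_p(E)^{-1}\Big\|\sum_{x\in E}C_x\otimes\lambda_x\Big\|_p
 \leq\|(C_x)\|_{S_p(\ell_2)}
 \leq A_p(E)\Big\|\sum_{x\in E}C_x\otimes\lambda_x\Big\|_p
\end{equation}
with finite optimal constants, independent of $d$. The Rademacher
functions have this property for all $0<p<\infty$ \cite{LP,LPP,PR}.
For $p>2$ it is the $\Lambda(p)_{\mathrm{cb}}$ property of
Harcharras~\cite{Harcharras}. It then implies $(OK_r)$ for every
$0<r\leq p$, by interpolation, duality and the extrapolation theorems
of Pisier and Pisier--Ricard \cite{Pisier,PR}; see the proof of
\cite[Proposition~3.9]{CLM}.

Bourgain's selection argument depends on the dimension of the
coefficient space and gives no bound uniform in $d$. The examples of
$(OK_p)$ that we know from the literature come from even moments
\cite{Harcharras,BH,CLM}. The weakest of the standard conditions is the
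$Z_2$ property, which asks that nonzero differences have boundedly many
representations. All these examples are $\Lambda(4)$ sets, and have
$O(\sqrt N)$ elements in a group of order $N$. Chuah, Liu and Mei
\cite[Theorem~2.5 and Corollary~2.7]{CLM} showed that this is forced
when the constant is nearly optimal: $A_1(E)<1.438$ implies the $Z_2$
property and $(OK_4)$. For general constants, Neuwirth and
Ricard~\cite{NR} gave a much weaker necessary condition, the absence of
sumsets of two arbitrarily large sets.

We show that the operator Khintchine inequality reaches far beyond the
$Z_2$ property. Let $h\geq1$ be an integer and let $2<p<2+1/h$. In
Theorem~\ref{thm:walsh} we construct, for every $\theta<h/(h+2)$ and
arbitrarily large $N=2^m$, sets of Walsh functions with
\[
 E\subset(\Z/2\Z)^m,\qquad |E|\geq N^\theta,\qquad
 B_p(E)\leq C(h,p,\theta).
\]
The case $h=3$ already passes the square-root bound, and $\theta$
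approaches $1$ as $h$ grows. In Theorem~\ref{thm:integers} we obtain,
for every $q>2+4/h$, a set of integers with
\[
 B_p(E)<\infty,\qquad \beta_q(E)=\infty.
\]
Thus $A_1(E)<\infty$ does not imply $\Lambda(q)$ for any fixed $q>2$,
and the classes $\Lambda(p)_{\mathrm{cb}}$ do not stabilize as
$p\downarrow2$.

The main result behind these examples is Theorem~\ref{thm:main}. The
$Z_2$ property says that the graph $\{(u,v):u-v\in E\}$ contains no
$2\times t$ rectangle for some $t$. We prove that, for incidence graphs
over suitable function fields, it is enough to exclude $t\times t$
rectangles. This condition is also necessary. Since our graphs have
unbounded fourth moments, the proof cannot count solutions of additive
equations. We study an extremal sequence of counterexamples in an
ultraproduct. An entropy inequality shows that its rows cluster on
linear subspaces, and a sampling argument turns the clusters into a
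forbidden rectangle.

Several ingredients have precedents. Evasive subsets go back to
Pudl\'ak and R\"odl~\cite{PudlakRodl}, and were used to construct
incidence graphs without large rectangles by Brass and Knauer~\cite{BK}
and by Sudakov and Tomon~\cite{ST}. Applying the Loomis--Whitney
inequality at each scale is familiar from the multilinear Kakeya
problem~\cite{BCT,Guth}. Congruence projections are averaged over
primes in recent work of Wei~\cite{Wei} on the scalar paraboloid,
following Lewko.

We do not obtain the full analogue of Bourgain's theorem. Our exponents
leave a gap between $p$ and $q$, and our constants are not effective.
Section~\ref{sec:question} describes what remains open.

\section{Preliminaries}
\subsection{Patterns and block matrices}
A \emph{pattern} is a subset $G\subset U\times V$, with $U,V$ finite.
It is \emph{$K_{t,t}$-free} if it contains no product of two sets of
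size $t$. A \emph{matrix on $G$} is an operator
\[
 A:H'=\bigoplus_{v\in V}H'_v\longrightarrow H=\bigoplus_{u\in U}H_u
\]
with $1_uA1_v=0$ for $(u,v)\notin G$. Here $H_u,H'_v$ are arbitrary
finite-dimensional Hilbert spaces and $1_u,1_v$ are the coordinate
projections. Let $\cD_U,\cD_V$ be the algebras of block-diagonal
operators on $H,H'$, and let $\cE_U,\cE_V$ be the pinchings onto them.
Put
\[
 d_U(A)=\cE_U(AA^*),\qquad d_V(A)=\cE_V(A^*A),
\]
\[
 [A]_p=\max\{\|d_U(A)\|_{p/2},\|d_V(A)\|_{p/2}\}^{1/2}.
\]
Thus $[A]_p$ is the $S_p(\ell_2)$ norm of the family $(1_uA1_v)$. For
$p>2$, let $B_p(G)$ be the least constant with
$\|A\|_p\leq B_p(G)[A]_p$ for all matrices on $G$. This is the complete
$\sigma(p)$ constant of \cite{Harcharras,HNO}, up to normalization. If
$\Gamma$ is finite, the regular representation gives
\begin{equation}\label{eq:cayley}
 B_p(E)\leq B_p(G_E),\qquad G_E=\{(u,v)\in\Gamma^2:u-v\in E\}.
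\end{equation}

We write $\sigma_i(A)$ for the singular values in decreasing order, and
\[
 \nu_r(A)=\Big(\sum_{i\leq r}\sigma_i(A)^2\Big)^{1/2}
 =\sup\{|\tr(B^*A)|:\rank B\leq r,\ \|B\|_2\leq1\}.
\]

We will often \emph{trim} a matrix at a level $M>0$. The operator
$f=\min\{1,(Md_U(A))^{-1/2}\}$ lies in $\cD_U$, so $fA$ is on $G$, and
\begin{equation}\label{eq:trim}
 d_U(fA)\leq\frac1M,\quad d_V(fA)\leq d_V(A),\quad
 \|A-fA\|_2^2\leq\tr\Big(d_U(A)-\frac1M\Big)_+.
\end{equation}
Columns are trimmed in the same way. The function
$X\mapsto\tr(X-1/M)_+$ is increasing and Lipschitz for the trace norm.

\subsection{Incidence patterns}
Let $Q$ be a prime power, let $\cO=\F_Q[[z]]$, and let $\ord$ be the
order of vanishing in $z$. Fix $D\geq1$ and $0<\eta<1$. We call $G$ a
\emph{$(Q,D,\eta)$-incidence pattern} if there are a nonempty finite set
$\mathcal P$ of \emph{places} and vectors $x_u^P,y_v^P\in\cO^D$ such
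that
\begin{equation}\label{eq:incidence}
 \begin{aligned}
 &x_u^P\cdot y_v^P=0\quad\text{for all }P\in\mathcal P
   &&\text{if }(u,v)\in G,\\
 &\frac1{|\mathcal P|}\sum_{P\in\mathcal P}\ord(x_u^P\cdot y_v^P)\leq\eta
   &&\text{if }(u,v)\notin G.
 \end{aligned}
\end{equation}
The model is the incidence relation between vectors over a function
field, when their degrees are small compared with the number of
rational places.

Let $T_P$ be the Schur multiplier which keeps the blocks with
$x_u^P\cdot y_v^P\in z\cO$, and let $T$ be the average of the $T_P$.
The symbol of $T$ equals $1$ on $G$ and lies in $[0,\eta]$ off $G$.

Suppose that a symbol is bounded by $1$ and depends on $u$ only through
a variable with $k$ values. It is then an inner product of a unit basis
vector and a vector of length at most $\sqrt k$. Its multiplier
therefore has norm at most $\sqrt k$ on block matrices in $S_1$. In
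particular, $\|T\|_{S_1\to S_1}\leq Q^{D/2}$.

\subsection{Ultraproducts}
Limits in $n$ are taken along a fixed nonprincipal ultrafilter, and we
usually omit the index $n$. Given sequences of spaces $H,H'$ as above,
let $\cH$ be the Hilbert space ultraproduct of $S_2(H',H)$. Bounded
sequences of operators act on $\cH$ from the left and from the right.
We use $\cD_U,\cD_V$ also for the bounded block-diagonal sequences. We
write $X\approx Y$ if $\|X-Y\|_1\to0$. For $B,B'\in\cH$, the products
$B^*B'$ and $BB'^*$ are defined up to $\approx$.

Given positive integers $r=r_n$, a vector of $\cH$ is \emph{$r$-tight}
if it is a norm limit of vectors having representatives of rank $O(r)$.
Equivalently,
\[
 \lim_{C\to\infty}\lim_n\big(\|B\|_2^2-\nu_{Cr}(B)^2\big)=0.
\]
This condition depends only on $B^*B$, or on $BB^*$, up to $\approx$.
The $r$-tight vectors form a closed subspace invariant under both
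actions. If $\lim\nu_r(B)>0$, the projection of $B$ onto this subspace
is nonzero.

\section{Forbidden rectangles imply the Khintchine inequality}
\begin{theorem}\label{thm:main}
Let $G$ be a $K_{t,t}$-free $(Q,D,\eta)$-incidence pattern, and let
$L\geq1$ satisfy $\|T\|_{S_1\to S_1}\leq L$ for all block sizes. If
$p>2$ and $L^{p-2}\eta^2<1$, then
\[
 B_p(G)\leq C(Q,D,\eta,L,t,p).
\]
One may always take $L=Q^{D/2}$.
\end{theorem}

The hypothesis on rectangles is necessary: the all-ones matrix on a
$t\times t$ rectangle gives $B_p(G)\geq t^{1/2-1/p}$.

The theorem rests on the fact that a matrix on $G$ whose mass is spread
over many rows and many columns cannot be close to a matrix of low
rank. Let $s(G)$ be the supremum of $M/r$ over the pairs $M>0$,
$r\in\mathbb N$ for which some matrix $A$ on $G$ satisfies
\begin{equation}\label{eq:s}
 \|A\|_2\leq1,\qquad d_U(A)\leq\frac1M,\qquad d_V(A)\leq\frac1M,
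 \qquad\nu_r(A)\geq\frac14.
\end{equation}
Since $AA^*\leq|U|d_U(A)$, we have $s(G)\leq16|U|$.

\begin{proposition}[Nonconcentration]\label{prop:nc}
There is $s=s(Q,D,\eta,t)\geq1$ such that $s(G)<s$ for every
$K_{t,t}$-free $(Q,D,\eta)$-incidence pattern $G$.
\end{proposition}

We prove this in Section~\ref{sec:nc}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $p<p_1<p_2$ with $L^{p_2-2}\eta^2<1$, and put
$\delta_i=1/2-1/p_i$. The operator $T^{k+1}-T^k$ has norm at most
$\eta^k$ on $S_2$ and at most $2L^{k+1}$ on $S_1$. By interpolation,
the restriction $P_G=\lim T^k$ to the pattern has norm at most some
$C_1\geq1$ on $S_{p_2'}$.

Let $\rank B\leq r$ and $\|B\|_2\leq1$. Starting from $B_0=P_GB$, we
construct matrices $B_k$ on $G$ with
\[
 \|B_k\|_2\leq2^{-k},\qquad\|B_k\|_{p_2'}\leq C_1r^{\delta_2}.
\]
Put $r_k=\lceil r(2^{k+2}C_1)^{1/\delta_2}\rceil$. Let $\pi_k,\pi_k'$
be the spectral projections of $d_U(B_k),d_V(B_k)$ for the interval
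$(4^{-k}/(sr_k),\infty)$. Their traces are at most $sr_k$. Define
$B_{k+1}=(1-\pi_k)B_k(1-\pi_k')$. Proposition~\ref{prop:nc}, applied to
$2^kB_{k+1}$, gives $\nu_{r_k}(B_{k+1})\leq2^{-k-2}$. The remaining
singular values have $\ell_2$ norm at most
$r_k^{-\delta_2}\|B_{k+1}\|_{p_2'}\leq2^{-k-2}$. This completes the
induction.

For a matrix $A$ on $G$, H\"older's inequality gives
\[
 \|\pi_kA\|_2^2=\tr(\pi_kd_U(A))\leq(sr_k)^{2\delta_1}[A]_{p_1}^2,
\]
and likewise for $A\pi_k'$. Since
$B_k-B_{k+1}=\pi_kB_k+(1-\pi_k)B_k\pi_k'$ and $\delta_1<\delta_2$,
\[
 |\tr(B^*A)|\leq\sum_{k\geq0}2^{1-k}(sr_k)^{\delta_1}[A]_{p_1}
 \leq Cr^{\delta_1}[A]_{p_1}.
\]
Taking the supremum over $B$ yields
$\sigma_r(A)\leq Cr^{-1/p_1}[A]_{p_1}$.

Let $(\eps_{uv})$ be independent Rademacher variables. For a
matrix-valued function $f$ of these variables, put
\[
 \mathcal Tf=\sum_{(u,v)\in G}1_u\,\mathbb E(\eps_{uv}f)\,1_v.
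\]
Bessel's inequality gives $d_U(\mathcal Tf)\leq\cE_U\mathbb E(ff^*)$
and $d_V(\mathcal Tf)\leq\cE_V\mathbb E(f^*f)$. Hence $\mathcal T$ maps
$L_{p_1}(S_{p_1})$ to $S_{p_1,\infty}$ with norm at most $C$, and it is
a contraction from $L_2(S_2)$ to $S_2$. By real interpolation
\cite{PX}, it is bounded from $L_p(S_p)$ to $S_p$. Apply it to
$f=\sum\eps_{uv}1_uA1_v$. Then $\mathcal Tf=A$, and Lust-Piquard's
inequality~\cite{LP} gives $\|f\|_p\leq C_p[A]_p$.
\end{proof}

\section{The nonconcentration estimate}\label{sec:nc}
Suppose that Proposition~\ref{prop:nc} fails. Throughout this section,
$G=G_n$ is a sequence of $K_{t,t}$-free $(Q,D,\eta)$-incidence patterns
with $s(G)\to\infty$, and $t\geq2$. Choose $M$, $r$ and matrices $A^0$
satisfying \eqref{eq:s} with $M/r\geq s(G)/2$.

\subsection{An extremal sequence}
\begin{lemma}\label{lem:split}
Let $e$ be an orthogonal projection on $\cH$ which commutes with the
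left action of $\cD_U$ and the right action of $\cD_V$. Let $B\in\cH$
be represented by matrices on $G$ with $d_U(B),d_V(B)\leq1/M'$. Then
$B_1=eB$ and $B_2=(1-e)B$ have representatives with the same
properties, and
\[
 \cE_U(B_1B_2^*)\approx0,\qquad\cE_V(B_1^*B_2)\approx0.
\]
\end{lemma}

\begin{proof}
For any sequence of places $P=P_n$, the map $T_P$ is a sum of $Q^D$
products of left and right block-diagonal projections. It therefore
commutes with $e$. For $X\in e\cH$ and $Y\in(1-e)\cH$, choose $P_n$ to
maximize $|\langle T_{P_n}X_n,Y_n\rangle|$. This shows that
$\langle TX,Y\rangle=0$, so $T$ commutes with $e$. Since $\eta<1$, the
fixed vectors of $T$ in $\cH$ are exactly those with representatives on
$G$. Thus $B_1$ and $B_2$ have such representatives.

For a suitable sequence of unitaries $d\in\cD_U$, we have
$\lim\|\cE_U(B_1B_2^*)\|_1=\langle dB_1,B_2\rangle=0$. The column
statement is the same. Consequently
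$d_U(B_1)+d_U(B_2)\approx d_U(B)$, and similarly for $d_V$. By
\eqref{eq:trim}, trimming $B_1,B_2$ at level $M'$ does not change them
in $\cH$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $B$ be an $S_2$-bounded sequence of matrices on $G$ with
$d_U(B),d_V(B)\leq1/M'$. If $M'/(r's(G))\to\infty$, then
$\nu_{r'}(B)\to0$.
\end{lemma}

\begin{proof}
Otherwise the projection $B'$ of $B$ onto the $r'$-tight vectors is
nonzero. Represent it as in Lemma~\ref{lem:split}. For some constant
$C$ and for a set of $n$ in the ultrafilter,
$\nu_{Cr'}(B'/\|B'\|_2)\geq1/4$. Then
$s(G)\geq\|B'\|_2^2M'/(Cr')$, a contradiction.
\end{proof}

Let $\mathcal C$ be the algebra of operators on $\cH$ which commute with
the left action of $\cD_U$ and with \emph{all} right multiplications.
The next result provides a sequence whose rows cannot be split by
$\mathcal C$ in any new way.

\begin{proposition}\label{prop:reduced}
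After possibly exchanging rows and columns, there are matrices $A$ on
$G$ and a constant $C_0$ with the following properties, where
$m=\dim H$.
\begin{enumerate}
\item[(a)] $d_U(A)=1/m$, $d_V(A)\leq C_0/m$, and $m/r\to\infty$.
\item[(b)] If $\chi_C=1_{[1/C,C]}(rAA^*)$, then $\chi_CA\to A$ in $\cH$
as $C\to\infty$.
\item[(c)] For every projection $e\in\mathcal C$ there is $x\in\cD_U$
with $eA=xA$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a bounded sequence $B$ of matrices on $G$ \emph{admissible} if it
is nonzero and $r$-tight in its ultraproduct and
$d_U(B),d_V(B)\leq1/M$. By Lemma~\ref{lem:split}, the tight part of
$A^0$ is admissible. Put
\[
 W_U(B)=\lim M\tr d_U(B)^2,\qquad W_V(B)=\lim M\tr d_V(B)^2.
\]

Starting from an admissible $B$, minimize $W_U(B')$ over the admissible
$B'$ with $B'^*B'\approx B^*B$. The row spaces of $B'$ are arbitrary.
The minimum is attained: if $B^{(k)}$ is a minimizing sequence, use
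$B_n^{(k(n))}$ with $k(n)\to\infty$ slowly enough. If the minimum is
zero, start from a minimizer and minimize $W_V$ in the same way,
keeping $BB^*$ fixed up to $\approx$. This preserves $W_U=0$.

The second minimum cannot also be zero. Indeed, there would then be
$M'$ with $M'/M\to\infty$ and $M'\tr d^2\to0$ for both $d=d_U(B)$ and
$d=d_V(B)$. Since $\tr(d-1/M')_+\leq M'\tr d^2$, we could trim at level
$M'$ without changing $B$ in $\cH$. Lemma~\ref{lem:max} would give
$\nu_{Cr}(B)\to0$ for every $C$, although $B$ is nonzero and tight.
After possibly exchanging rows and columns, we therefore have a
minimizer $B$ with $W_U(B)>0$.

Let $e\in\mathcal C$ be a projection, and represent $B_1=eB$ and
$B_2=(1-e)B$ as in Lemma~\ref{lem:split}. Since $e$ commutes with all
right multiplications, $B_1^*B_2\approx0$. Stack $B_1$ on $B_2$, using
the row spaces $H_u\oplus H_u$. The resulting matrix $\widetilde B$
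satisfies
\[
 \widetilde B^*\widetilde B\approx B^*B,\qquad
 d_U(\widetilde B)\approx d_U(B_1)\oplus d_U(B_2).
\]
After trimming, it is a competitor in the minimization. Define the
positive contractions $a=Md_U(B)$ and $a_i=Md_U(B_i)$. Then
\[
 W_U(\widetilde B)=W_U(B)-2\lim M^{-1}\tr(a_1a_2),
\]
so minimality forces $M^{-1}\tr(a_1a_2)\to0$.

Write $\|x\|_{(M)}=M^{-1/2}\|x\|_2$. For $x\in\cD_U$, this bounds
$\|xB\|_2$ and $\|xB_i\|_2$. We have $\|a-a_1-a_2\|_{(M)}\to0$ and
$\|a_1a_2\|_{(M)}\to0$. Moreover,
$\|a_1B_2\|_2^2=M^{-1}\tr(a_1^2a_2)\to0$, and likewise for $a_2B_1$.
It follows that
\begin{equation}\label{eq:reduced}
 a\,eB=a_1B\quad\text{in }\cH,\qquad\|aa_1-a_1a\|_{(M)}\to0.
\end{equation}

The measures $I\mapsto M^{-1}\tr(a1_I(a))$ on $[0,1]$ have a weak
limit, whose first moment is $W_U(B)>0$. Choose $0<\delta<1$ so that
the limit charges $[\delta,1]$ and has no atom at $\delta$. Put
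\[
 \pi=1_{[\delta,1]}(a),\qquad m=\tr\pi,\qquad
 A=(M/m)^{1/2}\pi a^{-1/2}B,
\]
and take $\pi H$ as the row space of $A$. The ratio $m/M$ has a finite
positive limit, and (a) holds with $C_0=1/\delta$.

By the choice of $\delta$, the projection $\pi$ is approximated in
$\lim\|\cdot\|_{(M)}$ by polynomials in $a$. Hence
$\|\pi a_1-a_1\pi\|_{(M)}\to0$, and \eqref{eq:reduced} gives
\[
 eA=(\pi a^{-3/2}a_1a^{1/2}\pi)A.
\]
Every projection $e'$ in the algebra $\mathcal C$ of the smaller space
$\pi\cH$ is the restriction of such an $e$, namely the projection onto
the closed span of $\cD_Ue'\pi\cH$. This proves (c).

Finally, $A$ is $r$-tight, so its mass on $\{rAA^*<1/C\}$ tends to zero
as $C\to\infty$. If its mass on $\{rAA^*>C\}$ did not, there would be
$r'=o(r)$ with $\lim\nu_{r'}(A)>0$. This contradicts
Lemma~\ref{lem:max} with $M'=m/C_0$, and proves (b).
\end{proof}

Fix this sequence $A$. Put $\tau=m^{-1}\tr$ on $\cD_U$, and let
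$(\cR,\tau)$ be the tracial ultraproduct of these algebras. By (a),
$\|xA\|=\tau(x^*x)^{1/2}$ for $x\in\cR$. Define the unital completely
positive map
\[
 \Psi(b)=m\,\cE_U(AbA^*),\qquad\text{so that}\quad
 \tau(y\Psi(b))=\langle yAb,A\rangle\quad(y\in\cD_U).
\]

\begin{lemma}\label{lem:hat}
For each projection $e\in\mathcal C$ there is a unique $\hat e\in\cR$
with $eA=\hat eA$. It is a projection and commutes with every
$\Psi(b)$. On a Boolean algebra of commuting projections in
$\mathcal C$, the map $e\mapsto\hat e$ is a homomorphism.
\end{lemma}

\begin{proof}
Existence is (c), and uniqueness follows from (a). For $y\in\cR$,
\[
 \tau(\hat e^*y\hat e)=\langle yeA,eA\rangle=\langle yeA,A\rangle
 =\tau(y\hat e).
\]
Thus $\hat e\hat e^*=\hat e$, and $\hat e$ is a projection. Similarly,
\[
 \tau(y\hat e\Psi(b))=\langle yeAb,A\rangle=\langle yAb,eA\rangle
 =\tau(y\Psi(b)\hat e).
\]
The last assertion follows from $ee'A=\hat e'\hat eA$.
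\end{proof}

We also need the operators
\[
 F=\min\{rAA^*,1\},\qquad\Phi(x)=\frac mr\cE_U(FxF)\quad(x\in\cD_U).
\]
We can write $F=\sqrt rAg$ with a contraction $g$, so
$\Phi(x)=\Psi(gxg^*)$. In particular, $\Phi(1)\leq1$. The formula
$\tau(y\Phi(x))=r^{-1}\tr(yFxF)$ shows that $\Phi$ is a positive
semidefinite contraction on $L_2(\tau)$. It therefore induces a map on
$\cR$, whose range commutes with every $\hat e$. Since
$\cE_UF\leq r/m$, we have $F1_uF\leq(r/m)F$, and hence
\begin{equation}\label{eq:smallstep}
 \Phi(1_u)\leq r/m\qquad(u\in U).
\end{equation}

\subsection{A Loomis--Whitney lemma}
Consider a finite-dimensional Hilbert space $\bigoplus_\phi H_\phi$,
graded by matrices $\phi$ over $\cO/z^J\cO$ with $l$ columns
$\phi_1,\ldots,\phi_l$. For $0\leq j\leq J$, let $\cE_j$ be the
pinching which keeps the blocks $(\phi,\phi')$ with
$\phi\equiv\phi'\pmod{z^j}$. For $j<J$, let $\cE_{j,i}$ keep those
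which also satisfy $\phi_i\equiv\phi_i'\pmod{z^{j+1}}$. An operator $Y$
is \emph{$i$-regular} if $\cE_jY=\cE_{j,i}Y$ for all $j<J$. When $l=0$
there is only one summand.

\begin{lemma}\label{lem:LW}
Let $X$ be a contraction with values in $\bigoplus H_\phi$, with
$w=\|X\|_2^2>0$ and $\rank X\leq Kw$. Suppose that for each
$1\leq i\leq l$ there are an operator $B_i$ and an $i$-regular $Y_i$
such that
\[
 \|X-B_i\|_2^2\leq\frac w{10l},\qquad B_iB_i^*\leq Y_i,\qquad
 \tr Y_i\leq Kw.
\]
Then $\|\cE_J(XX^*)\|_2^2\geq c(l,K)w$, where $c(l,K)>0$ is independent
of $J$.
\end{lemma}

The proof is in Appendix~\ref{app:LW}.

\subsection{Clustering at one place}
Fix any sequence of places $P=P_n$, and write $x_u,y_v$ for the
corresponding vectors. For clopen sets $\Sigma,\Theta\subset\cO^D$, put
\[
 1^U_\Sigma=\sum_{x_u\in\Sigma}1_u,\qquad
 1^V_\Theta=\sum_{y_v\in\Theta}1_v.
\]
Note that $1^U_\Sigma$ is central in $\cD_U$.

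\begin{proposition}\label{prop:cluster}
There is $c>0$ with the following property. For every $j\geq1$ there
are finitely many orthogonal projections $\hat e_\phi\in\cR$ as in
Lemma~\ref{lem:hat}, and unions $\Sigma_\phi,\Theta_\phi$ of cosets of
$z^j\cO^D$, such that
\begin{enumerate}
\item[(i)] $x\cdot y\in z^j\cO$ for all $x\in\Sigma_\phi$ and
$y\in\Theta_\phi$;
\item[(ii)] $\hat e_\phi\leq1^U_{\Sigma_\phi}$ and
$\hat e_\phi\Psi(1^V_{\Theta_\phi})=\hat e_\phi$;
\item[(iii)] $\sum_\phi\tau(\hat e_\phi\Phi(\hat e_\phi))\geq c$.
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent\textbf{Supports.}
For clopen $\Theta$, let $e_\Theta\in\mathcal C$ be the projection onto
the closed span of the vectors $dA1^V_\Theta b$, with $d\in\cD_U$ and
$b$ any bounded sequence. By Proposition~\ref{prop:reduced}(c), this
span is invariant under every projection of $\mathcal C$. Hence the
$e_\Theta$ commute. We have
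$\hat e_{\Theta\cup\Theta'}=\hat e_\Theta\vee\hat e_{\Theta'}$,
$\hat e_\emptyset=0$, $\hat e_{\cO^D}=1$, and
\begin{equation}\label{eq:support}
 \hat e_\Theta A1^V_\Theta=A1^V_\Theta.
\end{equation}
If $x\cdot y\neq0$ on $\Sigma\times\Theta$, then
$1^U_\Sigma A1^V_\Theta=0$ by \eqref{eq:incidence}. Since $1^U_\Sigma$
is central, it annihilates the range of $e_\Theta$. Thus
\begin{equation}\label{eq:rowsupport}
 1^U_\Sigma\hat e_\Theta\neq0\quad\Longrightarrow\quad
 x\cdot y=0\text{ for some }(x,y)\in\Sigma\times\Theta.
\end{equation}

Let $\Omega$ be the Stone space of the Boolean algebra generated by the
$\hat e_\Theta$. For $\omega\in\Omega$, let $S_\omega\subset\cO^D$ be
the complement of the union of all $\Theta$ with
$\omega(\hat e_\Theta)=0$. By compactness, $S_\omega$ meets $\Theta$ if
and only if $\omega(\hat e_\Theta)=1$.

\medskip\noindent\textbf{Coordinates.}
Choose $\omega_0$ for which the span of $S_{\omega_0}$ over $\F_Q((z))$
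has the largest possible dimension $l$. Take $l$ independent vectors of
$S_{\omega_0}$ and complete them to a basis, using vectors of $\cO^D$.
Write $\alpha(y)$ for the first $l$ coordinates of $y$ in this basis
and $\gamma(y)$ for the others. There is $j_0\geq0$ such that all
coordinates of vectors of $\cO^D$ lie in $z^{-j_0}\cO$. With
$\mathbf e_i$ the standard basis of $\cO^l$, set
\[
 \Theta_i=\{y:\alpha(y)\in\mathbf e_i+z\cO^l,\ \gamma(y)\in\cO^{D-l}\},
 \qquad e_0=\prod_{i=1}^le_{\Theta_i}.
\]
Then $\omega_0(\hat e_0)=1$, so $\hat e_0\neq0$.

Suppose $\omega(\hat e_0)=1$, and pick a point of
$S_\omega\cap\Theta_i$ for each $i$. The matrix of their
$\alpha$-coordinates is invertible over $\cO$. By maximality of $l$,
these points span $S_\omega$. Hence there is a unique matrix
$\phi_\omega$ over $\cO$ with $\gamma(y)=\phi_\omega\alpha(y)$ on
$S_\omega$.

Put $J=j+j_0$. The class of $\phi_\omega$ modulo $z^J$ is determined by
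the coordinates of the chosen points modulo $z^J$. It is therefore
locally constant in $\omega$. Its level sets $\Omega_\phi$ give a
finite partition $\hat e_0=\sum_\phi\hat e_\phi$, where each $e_\phi$
is a Boolean combination of the $e_\Theta$. Define
\[
 \Theta_{i,\phi}=\{y\in\Theta_i:\gamma(y)\equiv\phi\,\alpha(y)
 \pmod{z^J}\}.
\]
For $\omega\in\Omega_\phi$, the set $S_\omega\cap\Theta_i$ is nonempty
and lies in $\Theta_{i,\phi}$. Together with \eqref{eq:support}, this
gives
\begin{equation}\label{eq:cone}
 \hat e_\phi\leq\hat e_{\Theta_{i,\phi}},\qquad
 \hat e_\phi A1^V_{\Theta_i}=\hat e_\phi A1^V_{\Theta_{i,\phi}}.
\end{equation}

\medskip\noindent\textbf{Proof of (i) and (ii).}
Set
\[
 \Theta_\phi=\bigcup_{\omega\in\Omega_\phi}S_\omega+z^j\cO^D,\qquad
 \Sigma_\phi=\{x\in\cO^D:x\cdot\Theta_\phi\subset z^j\cO\}.
\]
Then (i) is immediate. For $\Theta=\cO^D\setminus\Theta_\phi$ we have
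$\hat e_\phi\hat e_\Theta=0$, so $\hat e_\phi A1^V_\Theta=0$. This
proves the second part of (ii).

Now let $\Sigma=x+z^J\cO^D$ satisfy $1^U_\Sigma\hat e_\phi\neq0$. By
\eqref{eq:rowsupport} and \eqref{eq:cone}, there are
$y_i\in\Theta_{i,\phi}$ with $x\cdot y_i\in z^J\cO$. Let
$y\in S_\omega$ with $\omega\in\Omega_\phi$, and write
$\alpha(y)=\sum c_i\alpha(y_i)$ with $c_i\in z^{-j_0}\cO$. All
coordinates of $y-\sum c_iy_i$ lie in $z^j\cO$. Hence
$x\cdot y\in z^j\cO$. Thus $\Sigma\subset\Sigma_\phi$, which proves the
first part of (ii).

\medskip\noindent\textbf{Proof of (iii).}
By Proposition~\ref{prop:reduced}(b), we may fix $C\geq1$ such that
$\xi=\hat e_0\chi_CA$ is nonzero. Since
$\xi=e_0A1_{[1/C,C]}(rA^*A)$, it lies in the range of each
$e_{\Theta_i}$. Choose finite sums
\[
 \zeta_i=\sum_{k=1}^Nd_{ik}A1^V_{\Theta_i}b_{ik},\qquad
 \|\xi-\zeta_i\|^2<\frac{\|\xi\|^2}{10l}.
\]
None of these choices depends on $j$.

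Lift the $\hat e_\phi$ to orthogonal projections in $\cD_U$, denoted by
the same letters, and lift $\hat e_0$ to their sum. Left multiplication
by $\hat e_\phi$ commutes with $e_\phi$, so
$\sum_\phi\hat e_\phi e_\phi$ is a projection on $\cH$. It fixes $\xi$.
By \eqref{eq:cone}, it sends $\zeta_i$ to
\[
 \zeta_i'=\sum_{k=1}^Nd_{ik}'A_ib_{ik},\qquad
 d_{ik}'=\sum_\phi\hat e_\phi d_{ik}\hat e_\phi,\qquad
 A_i=\sum_\phi\hat e_\phi A1^V_{\Theta_{i,\phi}}.
\]
Therefore $\|\xi-\zeta_i'\|\leq\|\xi-\zeta_i\|$.

Grade $\hat e_0H$ by the projections $\hat e_\phi$. We claim that
$A_iA_i^*$ is $i$-regular. If its $(\phi,\phi')$ block is nonzero, some
$y$ lies in $\Theta_{i,\phi}\cap\Theta_{i,\phi'}$. Then
$(\phi-\phi')\alpha(y)\equiv0\pmod{z^J}$. If also
$\phi\equiv\phi'\pmod{z^k}$ with $k<J$, the congruence
$\alpha(y)\equiv\mathbf e_i\pmod z$ gives
$\phi_i\equiv\phi_i'\pmod{z^{k+1}}$. This proves the claim.

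The $d_{ik}'$ preserve the grading. Hence
\[
 Y_i=\frac{Nr}C\sum_{k=1}^N\|b_{ik}\|^2\,d_{ik}'A_iA_i^*d_{ik}'^*
\]
is $i$-regular, and it dominates $B_iB_i^*$ for
$B_i=\sqrt{r/C}\,\zeta_i'$. Since $\|A_i\|_2\leq1$, its trace is
$O(r)$, uniformly in $j$. The operator
$X=\sqrt{r/C}\,\hat e_0\chi_CA$ is a contraction of rank at most $Cr$,
and $\|X\|_2^2/r\to\|\xi\|^2/C>0$. Lemma~\ref{lem:LW} therefore applies
with $K$ independent of $j$. Since $XX^*\leq\hat e_0F\hat e_0$, we
obtain
\[
 \sum_\phi\tau(\hat e_\phi\Phi(\hat e_\phi))
 =\lim\frac1r\|\cE_J(\hat e_0F\hat e_0)\|_2^2
 \geq c(l,K)\frac{\|\xi\|^2}C.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nc}}
We sample $t$ rows and one column. For each $n$, define positive
elements of $\cD_U$ by
\begin{equation}\label{eq:chain}
 w(u_1)=1_{u_1},\qquad
 w(u_1,\ldots,u_k)=1_{u_k}\Phi(w(u_1,\ldots,u_{k-1})).
\end{equation}
Their sum over $U^k$ is $\Phi^{k-1}(1)\leq1$. Hence
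\[
 \mu(\mathbf u,v)=\tau(w(\mathbf u)\Psi(1_v)),\qquad
 (\mathbf u,v)\in U^t\times V,
\]
is a positive measure of mass at most $1$. It does not depend on a
place. Call $(\mathbf u,v)$ \emph{complete} if $(u_i,v)\in G$ for all
$i$.

\medskip\noindent\textbf{Complete tuples have vanishing mass.}
For $i<k$, summing out the later variables and using
\eqref{eq:smallstep} gives
\[
 \mu\{u_i=u_k\}\leq\sum_{u_1,\ldots,u_{k-1}}
 \tau\big(\Phi(1_{u_i})w(u_1,\ldots,u_{k-1})\big)\leq\frac rm\to0.
\]
If the $u_i$ are distinct, fewer than $t$ columns complete $\mathbf u$.
Write $A=A'+A''$ with $A'=\chi_CA$. Then
\[
 A'1_vA'^*\leq\frac{C_0}m\chi_C\leq\frac{C_0Cr}mAA^*,
\]
and so
\[
 \Psi(1_v)\leq\frac{2C_0Cr}m+2m\,\cE_U(A''1_vA''^*).
\]
The complete tuples with distinct rows therefore have mass at most
$2tC_0Cr/m+2\|A''\|_2^2$. Take the limit in $n$, and then let
$C\to\infty$. We conclude that $\mu\{\text{complete}\}\to0$.

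\medskip\noindent\textbf{Choice of the place.}
Put $o_P(\mathbf u,v)=\min_i\ord(x_{u_i}^P\cdot y_v^P)$. By
\eqref{eq:incidence}, the average of $o_P$ over $P$ is at most $1$ at
each incomplete tuple. Choose $P=P_n$ so that the integral of $o_P$
over the incomplete tuples is at most $1$. Markov's inequality gives
\begin{equation}\label{eq:upper}
 \lim\mu\{o_P\geq j\}\leq1/j\qquad(j\geq1).
\end{equation}

\medskip\noindent\textbf{A lower bound for the same event.}
Apply Proposition~\ref{prop:cluster} to this sequence of places. For
cosets $\boldsymbol\Sigma=(\Sigma^1,\ldots,\Sigma^t)$ of $z^j\cO^D$,
define $w(\boldsymbol\Sigma)\in\cR$ by \eqref{eq:chain}, with
$1^U_{\Sigma^k}$ in place of $1_{u_k}$. Then
\begin{equation}\label{eq:event}
 \lim\mu\{o_P\geq j\}
 =\sum\tau\big(w(\boldsymbol\Sigma)\Psi(1^V_\Theta)\big),
\end{equation}
where the sum is over the finitely many tuples of cosets
$(\boldsymbol\Sigma,\Theta)$ with $\Sigma^k\cdot\Theta\subset z^j\cO$
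for all $k$.

Define $w_\phi(\boldsymbol\Sigma)$ by the same recursion, with
$\hat e_\phi1^U_{\Sigma^k}$ in place of $1^U_{\Sigma^k}$. The
$\hat e_\phi$ are orthogonal and commute with the range of $\Phi$. By
induction on the length, $w_\phi(\boldsymbol\Sigma)\geq0$ and
$\sum_\phi w_\phi(\boldsymbol\Sigma)\leq w(\boldsymbol\Sigma)$. By (i)
and (ii), $w_\phi(\boldsymbol\Sigma)\Psi(1^V_\Theta)=0$ for every tuple
omitted from \eqref{eq:event}. After replacing $w$ by
$\sum_\phi w_\phi$, we may thus sum over all tuples. With
$\Phi_\phi(x)=\hat e_\phi\Phi(x)\hat e_\phi$, this gives
\[
 \lim\mu\{o_P\geq j\}\geq\sum_\phi
 \langle\Phi_\phi^{t-1}\hat e_\phi,\hat e_\phi\rangle_{L_2(\tau)}.
\]
The operator $\bigoplus\Phi_\phi$ is positive semidefinite on
$\bigoplus L_2(\hat e_\phi\cR\hat e_\phi)$, and the vector
$(\hat e_\phi)_\phi$ has norm at most $1$. By Jensen's inequality for
its spectral measure and (iii), the last sum is at least $c^{t-1}$.
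Since $c$ is independent of $j$, this contradicts \eqref{eq:upper}.
\qed

\section{Examples}
\subsection{Quadrics and Walsh functions}
\begin{theorem}\label{thm:walsh}
Let $\ell$ be a prime, let $h\geq1$ be an integer, and let
\[
 2<p<2+\frac1h,\qquad0<\theta<\frac h{h+2}.
\]
There is a constant $C$ such that, for infinitely many $m$, some
$E\subset(\Z/\ell\Z)^m$ satisfies $|E|\geq\ell^{\theta m}$ and
$B_p(E)\leq B_p(G_E)\leq C$.
\end{theorem}

\begin{proof}
Choose $0<\eps<1$ and an integer $\kappa\geq2$ with
\begin{equation}\label{eq:rate}
 \frac{(1-\eps)h(\kappa-1)}{(1-\eps)h(\kappa-1)+2\kappa-1}>\theta.
\end{equation}
Since $h(p-2)<1$, we may choose an even power $Q$ of $\ell$ so large
that $\eta=4\kappa/\sqrt Q$ satisfies $Q^{h(p-2)}\eta^2<1$.

By the theorem of Ihara and Tsfasman--Vl\u adu\c t--Zink
\cite{Ihara,TVZ}, there are function fields $\mathbf F$ over $\F_Q$ of
genus $g\to\infty$ with $(\sqrt Q-1+o(1))g$ rational places. Fix one
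such place $P_\infty$, and let $\mathcal P$ consist of the others. For
large $g$, we have $|\mathcal P|\geq g\sqrt Q/2$. Let
$\mathcal L,\mathcal L'$ be the spaces of functions with no pole
outside $P_\infty$, and with a pole of order at most $\kappa g$,
respectively $2\kappa g$, there. By Riemann--Roch,
\[
 a:=\dim\mathcal L=(\kappa-1)g+1,\qquad
 \dim\mathcal L'=(2\kappa-1)g+1.
\]

\medskip\noindent\textbf{An evasive subspace.}
Put $k=\lceil4h/\eps\rceil$ and $b=\lfloor(1-\eps)ha\rfloor$. For large
$g$, we claim that there is an $\F_Q$-subspace
$X\subset\mathcal L^{2h}$ of dimension $b$ in which any $k$ vectors
independent over $\F_Q$ have rank greater than $h$ over $\mathbf F$.

An $\mathbf F$-subspace of dimension at most $h$ projects injectively
onto some $h$ coordinates. It therefore contains at most $Q^{ha}$
points of $\mathcal L^{2h}$. Choosing first $h$ entries which span, we
see that at most $2^kQ^{2h^2a+kha}$ ordered $k$-tuples have
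$\mathbf F$-rank at most $h$. A uniformly random $X$ contains a given
$\F_Q$-independent $k$-tuple with probability at most
$Q^{-k(2ha-b)}$. The expected number of forbidden tuples is thus at
most $2^kQ^{ha(2h-\eps k)}$, which tends to zero. This proves the claim.

\medskip\noindent\textbf{The set.}
Let $\mathsf q(x)=\sum_{i=1}^hx_ix_{i+h}$ on $\mathbf F^{2h}$. Its
polar form is $x\cdot\widetilde y$, where $\widetilde y$ is obtained by
exchanging the two halves of $y$. This form is nondegenerate in every
characteristic. Define
\[
 \Gamma=X\oplus\mathcal L'\cong(\Z/\ell\Z)^m,\qquad
 E=\{(x,\mathsf q(x)):x\in X\}.
\]
By \eqref{eq:rate}, $|E|\geq|\Gamma|^\theta$ for large $g$.

For $u=(u_1,u_2)$ and $v=(v_1,v_2)$ in $\Gamma$, put
\[
 x_u=(u_2-\mathsf q(u_1),\,1,\,u_1),\qquad
 y_v=(1,\,-v_2-\mathsf q(v_1),\,\widetilde v_1).
\]
Then $x_u\cdot y_v=u_2-v_2-\mathsf q(u_1-v_1)\in\mathcal L'$, and this
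vanishes exactly on $G_E$. A nonzero element of $\mathcal L'$ has at
most $2\kappa g$ zeros, counted with multiplicity. Expanding in a local
parameter at each $P\in\mathcal P$ shows that $G_E$ is a
$(Q,2h+2,\eta)$-incidence pattern.

Let $\chi$ be a nontrivial additive character of $\F_Q$. The symbol of
$T_P$ is $Q^{-1}\sum_{c\in\F_Q}\chi(c\,(x_u\cdot y_v)(P))$. Up to
unimodular row and column factors, each term depends on $u$ only
through $u_1(P)\in\F_Q^{2h}$. We may therefore take $L=Q^h$.

Finally, $G_E$ is $K_{t,t}$-free for $t=Q^k$. In a $t\times t$
rectangle the first coordinates of the rows are distinct, since $u_1$
determines $u_2$ once a neighbor is fixed. Their differences span an
$\F_Q$-space of dimension at least $k$, and hence an $\mathbf F$-space
of dimension greater than $h$. The same holds for the columns. However,
the alternating sum of $u_2-v_2=\mathsf q(u_1-v_1)$ over four corners
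shows that these two spaces are orthogonal for the polar form. This is
impossible in dimension $2h$.

The parameters $Q,\eta,L,t$ do not depend on $g$. The result follows
from Theorem~\ref{thm:main} and \eqref{eq:cayley}.
\end{proof}

\begin{remark}
The patterns $G_E$ are uniformly complete $\sigma(p)$ sets with at
least $N^{1+\theta}$ entries in an $N\times N$ matrix. For $h=3$ we may
take any $p<7/3$ and any $\theta<3/5$. When $\theta>1/2$, the $Z_2$
constant of $E$ is at least of order $N^{2\theta-1}$.
\end{remark}

\subsection{Sets of integers}
\begin{theorem}\label{thm:integers}
Let $h\geq1$ be an integer, let $2<p<2+1/h$, and let $q>2+4/h$. There
is a set $E\subset\Z$ which satisfies $(OK_r)$ for every $0<r\leq p$
but is not a $\Lambda(q)$ set.
\end{theorem}

\begin{proof}
Choose $2/q<\theta<h/(h+2)$ and a prime $\ell$ with
$\ell^{\theta/2-1/q}>4$. Lift the sets of Theorem~\ref{thm:walsh} to
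sets $E_k\subset\{1,\ldots,\ell\}^{m_k}\subset\Z^{m_k}$, with
$m_k\to\infty$. Integrating over the cosets of the $\ell$-torsion
subgroup of $\mathbb T^{m_k}$ shows that $B_p(E_k)\leq C$.

The product of $m_k$ Fej\'er kernels of order $2\ell$ has Fourier
coefficients at least $2^{-m_k}$ on $E_k$, and $L_{q'}$ norm at most
$(2\ell)^{m_k/q}$. Pairing it with $\sum_{x\in E_k}\lambda_x$ gives
\[
 \beta_q(E_k)\geq2^{-m_k}(2\ell)^{-m_k/q}|E_k|^{1/2}
 \geq\big(\ell^{\theta/2-1/q}/4\big)^{m_k}\longrightarrow\infty.
\]

Consider first the disjoint union of the $E_k$ in
$\bigoplus_k\Z^{m_k}$. A matrix-valued polynomial with this spectrum is
a sum $f=\sum f_k$ of independent functions of mean zero. The
noncommutative Burkholder inequality of Junge and Xu~\cite{JX} bounds
$\|f\|_p$ by a constant $C_p$ times
\[
 \max\Big\{\Big(\sum\|f_k\|_p^p\Big)^{1/p},\
 \Big\|\sum\mathbb Ef_k^*f_k\Big\|_{p/2}^{1/2},\
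 \Big\|\sum\mathbb Ef_kf_k^*\Big\|_{p/2}^{1/2}\Big\}.
\]
The maximum of the last two terms is the coefficient norm of $f$. The
first is at most $2C$ times that norm, because $\tr X^{p/2}$ is
superadditive on positive matrices. Thus the union has a finite $B_p$
constant.

To pass to $\Z$, let $\Lambda\subset\Z^{1+m}$ be finite and put
$\iota(x)=\sum_{i=0}^mx_iR^i$. Given $\delta>0$, for large $R$ the map
$\iota$ is injective on $\Lambda$ and changes the $L_p$ and $L_q$ norms
of polynomials with spectrum in $\Lambda$ by a factor at most
$1+\delta$. This holds uniformly for coefficients in any Banach space.
Indeed, the pointwise norms of the normalized polynomials form a
bounded equicontinuous family on $\mathbb T^{1+m}$, and the image of
Haar measure under $\zeta\mapsto(\zeta,\zeta^R,\ldots,\zeta^{R^m})$
converges weakly to Haar measure.

Starting with $F_0=\emptyset$, apply this with $\delta=2^{-k}$ to
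\[
 \Lambda=\big((F_{k-1}\cup\{0\})\times\{0\}\big)\cup
 \big(\{0\}\times E_k\big),
\]
and put $F_k=F_{k-1}\cup\iota(\{0\}\times E_k)\subset\Z$. For the $L_p$
estimate, use as coefficient space the $S_p^d$-valued $L_p$ space in
the variables belonging to $E_{k+1},E_{k+2},\ldots$. At step $k$, the
$B_p$ constant of the whole union grows by a factor at most
$1+2^{-k}$. Hence $E=\bigcup F_k$ has $B_p(E)<\infty$, while
$\beta_q(E)\geq\beta_q(E_k)/2$ for every $k$. The lower exponents
follow as recalled in the introduction.
\end{proof}

\begin{corollary}
For every $q>2$ there is a set $E\subset\Z$ with $A_1(E)<\infty$ which
is not a $\Lambda(q)$ set. There are exponents $p_k\downarrow2$ for
which the classes of $\Lambda(p_k)_{\mathrm{cb}}$ subsets of $\Z$ are
strictly increasing.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:integers} with $h>4/(q-2)$. For the second
assertion, apply it repeatedly with $q=p_k$.
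\end{proof}

\section{An open question for subsets of the integers}\label{sec:question}
Near $2$, Theorem~\ref{thm:integers} separates $p$ from $q$ when $q-2$
is slightly more than $4(p-2)$. The factor four has two sources. The
subspace $X$ must evade isotropic subspaces of half the dimension, and
a curve of large genus has at most about $g\sqrt Q$ rational places,
rather than $gQ$. Our argument does not remove either loss.

\begin{question}
Given arbitrary $2<p<q$, is there a $\Lambda(p)_{\mathrm{cb}}$ subset
of $\Z$ which is not a $\Lambda(q)$ set?
\end{question}

\begin{remark}
Our constants depend on $h$, so we do not produce one set with
$A_1(E)<\infty$ that fails $\Lambda(q)$ for every $q>2$. Also, the
passage to $\Z$ uses widely separated scales. It does not carry the
cardinality bound of Theorem~\ref{thm:walsh} to intervals of integers.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:LW}}\label{app:LW}
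We use the relative entropy $D(X\|Y)=\tr X(\log X-\log Y)$. It is
jointly convex, decreases under pinchings, and is nonnegative when
$\tr X=\tr Y$; see \cite{Lindblad}. For $\kappa>0$ and $Z\geq0$, put
\[
 \psi(x)=(x+\kappa)\log(1+x/\kappa)-x,\qquad S(Z)=\tr\psi(Z).
\]
The function $\psi$ is convex, with $\psi(0)=0$ and
$\psi'(x)=\log(1+x/\kappa)$. For every pinching $\cE$,
\[
 S(Z)-S(\cE Z)=D(Z+\kappa\,\|\,\cE Z+\kappa).
\]
This difference is therefore nonnegative and convex in $Z$. It
decreases if $Z$ is replaced by $\cE'Z$ for a pinching $\cE'$ commuting
with $\cE$. Define
\[
 \Delta_i(Z)=\sum_{j<J}\big(S(\cE_jZ)-S(\cE_{j,i}Z)\big).
\]
Since $\cE_0$ is the identity and $\cE_{j+1}=\cE_{j,1}\cdots\cE_{j,l}$,
telescoping gives
\begin{equation}\label{eq:LW}
 0\leq\Delta_i(Z)\leq S(Z),\qquad
 S(Z)-S(\cE_JZ)\leq\sum_{i=1}^l\Delta_i(Z).
\end{equation}
Moreover, $\Delta_i$ vanishes on $i$-regular operators.

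We next show that $\Delta_i$ is almost additive, uniformly in $J$ and
$\kappa$. It is convex, and so is
\[
 (S-\Delta_i)(Z)=S(\cE_JZ)+\sum_{j<J}
 \big(S(\cE_{j,i}Z)-S(\cE_{j+1}Z)\big).
\]
For positive $Y,Z$, it follows that
\[
 \begin{aligned}
 0&\leq\Delta_i(Y)+\Delta_i(Z)-2\Delta_i\big(\tfrac12(Y+Z)\big)\\
 &\leq S(Y)+S(Z)-2S\big(\tfrac12(Y+Z)\big)\leq\tr(Y+Z).
 \end{aligned}
\]
The last step uses $\psi(x)-2\psi(x/2)\leq x\log2$ and
$S(Y)+S(Z)\leq S(Y+Z)$. The latter follows by pinching the Gram matrix
of $(Y^{1/2},Z^{1/2})$. Subtracting the same estimate for the pair
$(Y+Z,0)$ yields
\begin{equation}\label{eq:additive}
 |\Delta_i(Y+Z)-\Delta_i(Y)-\Delta_i(Z)|\leq\tr(Y+Z).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:LW}]
Put $R_i=X-B_i$. Let $\pi$ be the projection onto the intersection of
the spectral subspaces $\{R_i^*R_i\leq1\}$. Its corank is at most
$\sum\|R_i\|_2^2\leq w/10$. The operators $Z=X\pi X^*$ and
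$Z_i=R_i\pi R_i^*$ satisfy
\[
 \tr Z\geq0.9w,\qquad Z_i\leq1,\qquad\tr Z_i\leq\frac w{10l},\qquad
 Z\leq2Y_i+2Z_i.
\]
Apply \eqref{eq:additive} twice, and use $\Delta_i\geq0$ and
$\Delta_i(2Y_i)=0$. Since $\psi(x)\leq x\log(1+x/\kappa)$,
\[
 \Delta_i(Z)\leq S(2Z_i)+2\tr(2Y_i+2Z_i)
 \leq\frac w{5l}\log(1+2/\kappa)+4(K+1)w.
\]
On the other hand, $\psi(x)\geq x\log(x/\kappa)-x$ and
$\rank Z\leq Kw$. For small $\kappa$, Jensen's inequality gives
\[
 S(Z)\geq0.9w\Big(\log\frac{0.9}{K\kappa}-1\Big).
\]
By \eqref{eq:LW}, we can choose $\kappa$, depending only on $l$ and
$K$, so that $S(\cE_JZ)\geq w$. Finally, $\psi(x)\leq x^2/(2\kappa)$
and $0\leq Z\leq XX^*$. Hence
\[
 \|\cE_J(XX^*)\|_2^2\geq\|\cE_JZ\|_2^2\geq2\kappa w.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BH} W. D. Banks and A. Harcharras, New examples of
noncommutative $\Lambda(p)$ sets, \emph{Illinois J. Math.} 47 (2003),
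1063--1078.
\bibitem{BCT} J. Bennett, A. Carbery and T. Tao, On the multilinear
restriction and Kakeya conjectures, \emph{Acta Math.} 196 (2006),
261--302.
\bibitem{Bourgain} J. Bourgain, Bounded orthogonal systems and the
$\Lambda(p)$-set problem, \emph{Acta Math.} 162 (1989), 227--245.
\bibitem{BK} P. Brass and C. Knauer, On counting point-hyperplane
incidences, \emph{Comput. Geom.} 25 (2003), 13--20.
\bibitem{CLM} C. Y. Chuah, Z.-C. Liu and T. Mei, Sharp operator
Khintchine inequalities and the $Z_2$ property, arXiv preprint, 2025.
\bibitem{Guth} L. Guth, A short proof of the multilinear Kakeya
inequality, \emph{Math. Proc. Cambridge Philos. Soc.} 158 (2015),
147--153.
\bibitem{Harcharras} A. Harcharras, Fourier analysis, Schur multipliers
on $S^p$ and non-commutative $\Lambda(p)$-sets, \emph{Studia Math.} 137
(1999), 203--260.
\bibitem{HNO} A. Harcharras, S. Neuwirth and K. Oleszkiewicz, Lacunary
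matrices, \emph{Indiana Univ. Math. J.} 50 (2001), 1675--1689.
\bibitem{Ihara} Y. Ihara, Some remarks on the number of rational points
of algebraic curves over finite fields, \emph{J. Fac. Sci. Univ. Tokyo
Sect. IA Math.} 28 (1981), 721--724.
\bibitem{JX} M. Junge and Q. Xu, Noncommutative Burkholder/Rosenthal
inequalities, \emph{Ann. Probab.} 31 (2003), 948--995.
\bibitem{Lindblad} G. Lindblad, Expectations and entropy inequalities
for finite quantum systems, \emph{Comm. Math. Phys.} 39 (1974),
111--119.
\bibitem{LP} F. Lust-Piquard, In\'egalit\'es de Khintchine dans $C_p$
$(1<p<\infty)$, \emph{C. R. Acad. Sci. Paris S\'er. I} 303 (1986),
289--292.
\bibitem{LPP} F. Lust-Piquard and G. Pisier, Non commutative Khintchine
and Paley inequalities, \emph{Ark. Mat.} 29 (1991), 241--260.
\bibitem{NR} S. Neuwirth and \'E. Ricard, Transfer of Fourier
multipliers into Schur multipliers and sumsets in a discrete group,
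\emph{Canad. J. Math.} 63 (2011), 1161--1187.
\bibitem{Pisier} G. Pisier, Remarks on the non-commutative Khintchine
inequalities for $0<p<2$, \emph{J. Funct. Anal.} 256 (2009),
4128--4161.
\bibitem{PR} G. Pisier and \'E. Ricard, The non-commutative Khintchine
inequalities for $0<p<1$, \emph{J. Inst. Math. Jussieu} 16 (2017),
1103--1123.
\bibitem{PX} G. Pisier and Q. Xu, Non-commutative $L^p$-spaces, in
\emph{Handbook of the Geometry of Banach Spaces}, Vol.~2,
North-Holland, 2003, 1459--1517.
\bibitem{PudlakRodl} P. Pudl\'ak and V. R\"odl, Pseudorandom sets and
explicit constructions of Ramsey graphs, \emph{Quad. Mat.} 13 (2004),
327--346.
\bibitem{Rudin} W. Rudin, Trigonometric series with gaps, \emph{J.
Math. Mech.} 9 (1960), 203--227.
\bibitem{ST} B. Sudakov and I. Tomon, Evasive sets, covering by
subspaces, and point-hyperplane incidences, arXiv:2207.13077.
\bibitem{TVZ} M. A. Tsfasman, S. G. Vl\u adu\c t and T. Zink, Modular
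curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert
bound, \emph{Math. Nachr.} 109 (1982), 21--28.
\bibitem{Wei} L. Wei, Sharp endpoint Strichartz estimates on the torus
from a single subcritical estimate, arXiv:2612.43362.
\end{thebibliography}
\end{document}
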